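\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mB}{\mathcal B}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\hg}{\widehat{\gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{mainthm}{Theorem \ref{main}}

\begin{document}
\title{An Elementary Approach to the Bragg Spectra of a Meyer Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strungaru proved that the Bragg peaks of a Meyer set which reach a given
positive intensity, smaller than the maximal one, again form a Meyer set.
The known proofs rest on the structure theory of Meyer sets. We give a
short proof of the full theorem that starts from the definition and uses
none of this theory. The new step is a connectedness argument for the
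phase of a smoothed Dirac comb, which produces the $\epsilon$-dual
characters directly.
\end{abstract}

\maketitle

\section{Introduction}

The alloy described in 1984 by Shechtman, Blech, Gratias and Cahn
\cite{SBGC} showed that a solid can diffract sharply without being
periodic. It thereby raised the question of which geometric conditions on
a point set force sharp diffraction.

In the mathematical model, a set $\Lambda\subset\R^d$ has an
autocorrelation $\gamma$, and the experiment records the positive measure
$\hg$. The atoms of $\hg$ are the {\bf Bragg peaks}. We write $\mB$ for the
set of their positions and $\hg_{pp}$ for the pure point part of $\hg$. A
detector with threshold $a>0$ registers only the {\bf $a$-visible} peaks,
$$I(a):=\{\chi\in\R^d \mid \hg(\{\chi\})\geq a\}\,.$$

A relatively dense set $\Lambda$ is a Meyer set if
$\Delta:=\Lambda-\Lambda$ is uniformly discrete. Strungaru showed that
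$\mB$ is then relatively dense \cite{S1}. He later described the visible
peaks in terms of the sets
$$\Delta^\epsilon:=\{\chi\in\R^d \mid
|e^{-2\pi i\chi\cdot z}-1|\leq\epsilon \text{ for all } z\in\Delta\}$$
of {\bf $\epsilon$-dual characters}. Our aim is a simpler proof of this
description, which is the main theorem of \cite{S2}.

\begin{mainthm}
Suppose that $\Lambda\subset\R^d$ is a Meyer set with difference set
$\Delta$, and that $\gamma$ is any of its autocorrelations. Put
$M:=\hg(\{0\})$.
\begin{itemize}
\item[i)] If $0<\epsilon<1$ and $\chi\in\Delta^\epsilon$, then
$\hg(\{\chi\})\geq(1-\epsilon)M>0$. Thus $\Delta^\epsilon\subset\mB$.
\item[ii)] If $0<a<M$, then for every sufficiently small $\epsilon>0$ there
is a finite set $F$ with
$\Delta^\epsilon\subset I(a)\subset\Delta^\epsilon+F$.
\item[iii)] If $0<a<M$, then $I(a)$ is a Meyer set.
\item[iv)] The measure $\hg_{pp}$ is nonzero and sup almost periodic.
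\item[v)] If no fully periodic crystal contains $\Lambda$, and $0<b<a<M$,
then $\{\chi \mid b<\hg(\{\chi\})<a\}$ is a Meyer set.
\end{itemize}
\end{mainthm}

The hard part of this theorem is that the sets $\Delta^\epsilon$ are
relatively dense. No proof can bypass this fact, since it follows from ii)
and iii). In \cite{S2} it is quoted from Moody's characterization of Meyer
sets \cite{Moo}. The standard route to it has three stages. Lagarias'
theorem \cite{L1} gives $\Delta\subset\Lambda+F$ with $F$ finite, Meyer's
theorem \cite{Mey} then embeds $\Lambda$ in a model set, and duality
supplies the characters. The proof in \cite{S2} also quotes further duality
results from \cite{Moo}, Hof's formula for the intensities \cite{Hof}, and
the existence of Bragg peaks from \cite{S1}.

Later work still depends on this theory. The extension to locally compact
Abelian groups in \cite{S3} constructs cut and project schemes, and the
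short proofs of versions of i) and iv) in \cite{S4} begin with a model set
containing $\Lambda$. Lenz and Strungaru \cite{LS} derive iii) from Krein's
inequality for any Delone set, but for $a>(\sqrt3-1)M$ only, and with the
relative denseness of $I(a)$ as a hypothesis. As for the structure theory
itself, Lev and Olevskii \cite{LO} shortened the first stage, and Konieczny
\cite{Kon} obtained the embedding from the Freiman--Ruzsa theorem.

We replace all three stages by one observation. Give each $y\in\Lambda$ the
phase $e^{2\pi i\xi\cdot y}$, and average these phases locally. If
neighboring points have nearly the same phase, the average never vanishes,
so it has a continuous argument $2\pi g$. For fixed $t$, the increments
$g(x+t)-g(x)$ fill an interval. Modulo $1$ they stay close to a bounded
number of values, because $\Delta$ is uniformly discrete. The interval must
therefore be short. Hence $g$ is almost affine, and subtracting its slope
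from $\xi$ leaves an $\epsilon$-dual character.

This argument is our contribution, and it has two antecedents. Playing small
steps against a bounded number of possible differences is the idea of
\cite{L1}, and linearizing by a doubling limit goes back to Hyers
\cite{Hy} and was applied to Meyer sets in \cite{L2}. The conclusion about
$g$ also resembles Bohr's theorem on the argument of an almost periodic
function \cite{Bo}. The remainder of our proof follows the plan of
\cite{S2}, to which we owe inequality \eqref{key}, its use in i), ii) and
iv), and the idea in v) that a gap in the intensities creates periods. We
prove all of these steps, with direct arguments in place of the quoted
results. The only theorem we import beyond elementary analysis and topology
is that of Bochner and Schwartz.

Section \ref{prelim} fixes the terminology. Section \ref{phase} contains
the phase argument, and Section \ref{intens} the basic estimate for the
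intensities. The two are combined in Section \ref{visible}.

\section{Preliminaries}\label{prelim}

We identify $\chi\in\R^d$ with the character
$\chi(x):=e^{-2\pi i\chi\cdot x}$. For real $s$, let $\|s\|$ be the
distance from $s$ to $\Z$, so that $|\chi(x)-1|\leq2\pi\|\chi\cdot x\|$.

A subset of $\R^d$ is {\bf relatively dense} if it meets all balls of some
fixed radius, {\bf uniformly discrete} if the distances between its
distinct points have a positive lower bound, and {\bf locally finite} if
its bounded subsets are finite. A {\bf fully periodic crystal} is a set
$L+F$ with $L$ a lattice and $F$ finite.

Throughout, $\Lambda$ is a Meyer set and $\Delta=\Lambda-\Lambda$. A
translate of $\Lambda$ lies in $\Delta$, so $\Lambda$ is uniformly
discrete. We fix $R>0$ such that every open ball of radius $R$ meets
$\Lambda$. The triangle inequality gives
\begin{equation}\label{sum}
\Delta^\epsilon\pm\Delta^{\epsilon'}\subset\Delta^{\epsilon+\epsilon'}\,,
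\qquad\text{and clearly}\qquad -\Delta^\epsilon=\Delta^\epsilon\,.
\end{equation}

Let $\{A_n\}$ be a van Hove sequence. All we need of it is that, for each
$T>0$, the points $x$ whose closed $T$-ball lies in $A_n$ fill a proportion
of the volume of $A_n$ that tends to $1$.

\begin{defi}
An {\bf autocorrelation} of $\Lambda$ is a vague limit $\gamma$, along a
subsequence, of the measures
$$\gamma_n:=\frac{1}{\Vol(A_n)}\sum_{y,y'\in\Lambda\cap A_n}\delta_{y-y'}\,.$$
\end{defi}

We fix such a $\gamma$ and pass to the subsequence. Like each $\gamma_n$,
the measure $\gamma$ is positive, even, positive definite, and carried by
the closed set $\Delta$. By the Bochner--Schwartz theorem
\cite[Theorem IX.10]{RS}, a positive definite distribution is tempered, and
its Fourier transform is a positive measure of at most polynomial growth.
This defines $\hg$, and $\int h\,d\hg=\int\widehat h\,d\gamma$ for all
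Schwartz functions $h$. We write $M:=\hg(\{0\})$. Since $\hg$ is finite on
bounded sets, {\it $I(a)$ is locally finite for every $a>0$}.

\begin{defi}
A translation bounded pure point measure $\mu$ is {\bf sup almost periodic}
if, for every $\theta>0$, the vectors $\psi$ satisfying
$$\sup_{\chi\in\R^d}|\mu(\{\chi+\psi\})-\mu(\{\chi\})|<\theta$$
form a relatively dense set.
\end{defi}

\section{Phases and $\epsilon$-dual characters}\label{phase}

Here we prove that every $\Delta^\epsilon$ is relatively dense. We begin
with a classical lemma.

\begin{lemma}[Hyers \cite{Hy}]\label{hyers}
Let $f:\R^d\to\R$ be continuous, with $|f(x+t)-f(x)-f(t)|\leq\eta$ for all
$x,t$. Then there is $v\in\R^d$ such that $|f(x)-v\cdot x|\leq\eta$ for all
$x$.
\end{lemma}

\begin{proof}
The functions $f_n(x):=2^{-n}f(2^nx)$ satisfy
$|f_{n+1}-f_n|\leq2^{-n-1}\eta$. So they converge uniformly to a continuous
function within $\eta$ of $f_0=f$. As
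$|f_n(x+t)-f_n(x)-f_n(t)|\leq2^{-n}\eta$, the limit is additive, and hence
linear.
\end{proof}

Let $E:=\{z\in\Delta \mid |z|<2R\}$, and let $N$ be the largest number of
points of $\Delta$ in an open ball of radius $2R+1$. Both $E$ and $N$ are
finite, since $\Delta$ is uniformly discrete. The next result says that a
character which is almost trivial on $E$ becomes, after a small correction,
almost trivial on all of $\Delta$.

\begin{prop}\label{local}
Let $0<\eta<1$ and $\delta:=\eta/(4N)$. If $\|\xi\cdot z\|\leq\delta$ for
all $z\in E$, then there is $\chi\in\Delta^{8\pi\eta}$ with
$|\chi-\xi|\leq2\eta$.
\end{prop}

\begin{proof}
{\it Step 1: The phase.} Consider the continuous function
$$H(x):=\sum_{y\in\Lambda}\max\{R-|x-y|,0\}\,e^{2\pi i\xi\cdot y}\,.$$
Given $x$, take any $y\in\Lambda$ with $|x-y|<R$. Every $y'$ that
contributes to $H(x)$ has $y'-y\in E$. Thus $H(x)e^{-2\pi i\xi\cdot y}$ is a
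nonempty sum of nonzero numbers with arguments in
$[-2\pi\delta,2\pi\delta]$. Since $\delta<\frac14$, this sum is nonzero and
its argument lies in the same range.

So $H$ has no zeros. As $\R^d$ is simply connected, $H=|H|e^{2\pi ig}$ for a
continuous $g:\R^d\to\R$, and we have just shown that
\begin{equation}\label{near}
\|g(x)-\xi\cdot y\|\leq\delta
\qquad\text{whenever } y\in\Lambda \text{ and } |x-y|<R\,.
\end{equation}

{\it Step 2: The increments of the phase.} For $t_0\in\R^d$, the set
$$J(t_0):=\{g(x+t)-g(x) \mid x\in\R^d,\ |t-t_0|\leq1\}$$
is a continuous image of a connected set, hence an interval. We claim that
its length is at most $\eta$.

For $x$ and $t$ as above, choose $y,y'\in\Lambda$ with $|x-y|<R$ and
$|x+t-y'|<R$. Then $z:=y'-y$ is one of the at most $N$ points of $\Delta$
with $|z-t_0|<2R+1$, and \eqref{near} gives
$$\|g(x+t)-g(x)-\xi\cdot z\|\leq2\delta\,.$$
The image of $J(t_0)$ in $\R/\Z$ is therefore covered by $N$ arcs of length
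$4\delta$, and has measure at most $\eta<1$. An interval of length $l$ has
an image of measure $\min\{l,1\}$, so the claim follows.

{\it Step 3: The correction.} Put $f:=g-g(0)$. The interval $J(t)$ contains
both $f(x+t)-f(x)$ and $f(t)$, so Lemma \ref{hyers} applies. It gives $v$
with $|f(x)-v\cdot x|\leq\eta$ for all $x$. If $|t|\leq1$, then $J(0)$
contains both $f(t)$ and $0$, so $|v\cdot t|\leq|f(t)|+\eta\leq2\eta$. Thus
$|v|\leq2\eta$.

Let $\chi:=\xi-v$. For $y\in\Lambda$, \eqref{near} with $x=y$ yields
$$\|\chi\cdot y-g(0)\|\leq\|\xi\cdot y-g(y)\|+|f(y)-v\cdot y|
\leq\delta+\eta\leq2\eta\,.$$
Taking differences, $\|\chi\cdot z\|\leq4\eta$ for all $z\in\Delta$. Hence
$\chi\in\Delta^{8\pi\eta}$.
\end{proof}

The pigeonhole principle now gives the fact we are after, originally due to
Meyer and Lagarias \cite{Mey,L1,Moo}.

\begin{theorem}\label{dense}
For every $\epsilon>0$, the set $\Delta^\epsilon$ is relatively dense.
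\end{theorem}

\begin{proof}
Choose $0<\eta<1$ with $8\pi\eta\leq\epsilon$, and cut $\R/\Z$ into finitely
many arcs of length at most $\eta/(4N)$. Classify the vectors $\xi\in\R^d$
by which arc contains $\xi\cdot z$, for each $z\in E$. There are finitely
many classes; let $\xi_1,\dots,\xi_m$ represent them. If $\xi$ is in the
class of $\xi_j$, then Proposition \ref{local} applies to $\xi-\xi_j$. So
every $\xi$ is within $2+\max_j|\xi_j|$ of $\Delta^\epsilon$.
\end{proof}

\section{Almost periods of the intensities}\label{intens}

The facts in this section are known \cite{S1,S2}. We read all of them off a
single identity, whose limit is a smoothed form of Hof's formula \cite{Hof}.

\begin{prop}\label{int}
The measure $\hg$ is translation bounded, $M>0$, and
\begin{equation}\label{key}
|\hg(\{\chi+\psi\})-\hg(\{\chi\})|\leq\epsilon M
\qquad\text{for all } \epsilon>0,\ \chi\in\R^d,\ \psi\in\Delta^\epsilon\,.
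\end{equation}
\end{prop}

\begin{proof}
Take a smooth even function $\varphi$ of integral $1$, positive on the open
unit ball and zero elsewhere. For $T\geq1$ put
$\varphi_T(x):=T^{-d}\varphi(x/T)$ and $k_T:=\varphi_T*\varphi_T\geq0$. The
definition of $\hg$ gives
$$\int\widehat\varphi\bigl(T(\xi-\chi)\bigr)^2\,d\hg(\xi)
=\int k_T(x)\chi(x)\,d\gamma(x)\,.$$
For $T=1$ the right side is bounded uniformly in $\chi$. Since
$\widehat\varphi$ is real, continuous and equal to $1$ at $0$, this shows
that $\hg$ is translation bounded.

As $T\to\infty$, the integrand on the left tends to the indicator function
of $\{\chi\}$. For every $m$ it is at most $C_m(1+|\xi-\chi|)^{-m}$,
uniformly in $T\geq1$. By dominated convergence,
\begin{equation}\label{atom}
\hg(\{\chi\})=\lim_{T\to\infty}\int k_T(x)\chi(x)\,d\gamma(x)\,.
\end{equation}
The positive measures $k_T\gamma$ are carried by $\Delta$, and their masses
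tend to $M$ by the case $\chi=0$. On $\Delta$ we have
$|(\chi+\psi)(x)-\chi(x)|=|\psi(x)-1|\leq\epsilon$. So \eqref{key} follows
from \eqref{atom}.

It remains to see that $M>0$. For $T\geq2R$, every open ball of radius
$T/2$ contains at least a fixed positive multiple of $T^d$ points of
$\Lambda$. Hence $\sum_{y\in\Lambda}\varphi_T(x-y)\geq c$, with $c>0$
independent of $x$ and $T$. Now
$$\int k_T\,d\gamma_n=\frac{1}{\Vol(A_n)}
\int\Bigl(\sum_{y\in\Lambda\cap A_n}\varphi_T(x-y)\Bigr)^2dx\,,$$
and the inner sum is at least $c$ whenever the $T$-ball about $x$ lies in
$A_n$. Letting $n\to\infty$ gives $\int k_T\,d\gamma\geq c^2$, and then
\eqref{atom} gives $M\geq c^2$.
\end{proof}

\section{The visible Bragg peaks of a Meyer set}\label{visible}

We can now prove the theorem stated in the Introduction.

\begin{theorem}[Strungaru \cite{S2}]\label{main}
Suppose that $\Lambda\subset\R^d$ is a Meyer set with difference set
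$\Delta$, and that $\gamma$ is any of its autocorrelations. Put
$M:=\hg(\{0\})$.
\begin{itemize}
\item[i)] If $0<\epsilon<1$ and $\chi\in\Delta^\epsilon$, then
$\hg(\{\chi\})\geq(1-\epsilon)M>0$. Thus $\Delta^\epsilon\subset\mB$.
\item[ii)] If $0<a<M$, then for every sufficiently small $\epsilon>0$ there
is a finite set $F$ with
$\Delta^\epsilon\subset I(a)\subset\Delta^\epsilon+F$.
\item[iii)] If $0<a<M$, then $I(a)$ is a Meyer set.
\item[iv)] The measure $\hg_{pp}$ is nonzero and sup almost periodic.
\item[v)] If no fully periodic crystal contains $\Lambda$, and $0<b<a<M$,
then $\{\chi \mid b<\hg(\{\chi\})<a\}$ is a Meyer set.
\end{itemize}
\end{theorem}

\begin{proof}
i) Compare the intensities at $0$ and $\chi$ by \eqref{key}, and recall
that $M>0$.

\smallskip
ii) Let $\epsilon M<\min\{a,M-a\}$. Then $\Delta^\epsilon\subset I(a)$ by
i). By Theorem \ref{dense} there is a ball $K$ with
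$\Delta^\epsilon+K=\R^d$, and $F:=K\cap I(a-\epsilon M)$ is finite. Write
$\chi\in I(a)$ as $\psi+\tau$ with $\psi\in\Delta^\epsilon$ and $\tau\in K$.
Then \eqref{key} gives $\hg(\{\tau\})\geq a-\epsilon M$, that is,
$\tau\in F$.

\smallskip
iii) Apply ii) with $\epsilon<\frac14$. The set $I(a)$ contains
$\Delta^\epsilon$, so it is relatively dense. By \eqref{sum}, the set
$D:=I(a)-I(a)$ satisfies
$$D-D\subset\Delta^{4\epsilon}+(F+F-F-F)\,.$$
By i), $\Delta^{4\epsilon}$ lies in the locally finite set
$I((1-4\epsilon)M)$. Thus $D-D$ is locally finite. In particular $0$ is
isolated in $D-D$, which says that $D$ is uniformly discrete. (Compare
\cite[Section 2]{S3}.)

\smallskip
iv) By Proposition \ref{int}, $\hg_{pp}$ is nonzero and translation bounded.
Given $\theta>0$, choose $\epsilon>0$ with $\epsilon M<\theta$, and combine
\eqref{key} with Theorem \ref{dense}.

\smallskip
v) Call the set in question $S$. It lies in the Meyer set $I(b)$, so we only
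have to show that it is relatively dense. If $S$ contains a point $\chi$,
then by \eqref{key} it contains $\chi+\Delta^\epsilon$ for small $\epsilon$,
and we are done. We therefore assume that $S$ is empty, and find a fully
periodic crystal containing $\Lambda$.

Choose $\epsilon>0$ with $\epsilon M<a-b$; then $\epsilon<1$. By
\eqref{key}, each point of $I(a)\pm\Delta^\epsilon$ has intensity greater
than $b$, and hence at least $a$. As $0\in I(a)$, the group $G$ generated by
$\Delta^\epsilon$ lies in $I(a)$. So $G$ is locally finite and relatively
dense, that is, a lattice. Let $L$ be its dual lattice.

Let $t\neq0$ be a difference of two points of $\Lambda+L$, so that
$t\in\Delta+L$. Every $\chi\in\Delta^\epsilon$ is trivial on $L$. It thus
satisfies $|\chi(t)-1|\leq\epsilon<1$, which forces
$\|\chi\cdot t\|<\frac14$. On the other hand, by Theorem \ref{dense} there
is $\rho>0$, independent of $t$, such that some $\chi\in\Delta^\epsilon$
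lies within $\rho$ of $t/(2|t|^2)$. For this $\chi$,
$$\tfrac14<\bigl|\chi\cdot t-\tfrac12\bigr|\leq\rho|t|\,.$$
Hence $\Lambda+L$ is uniformly discrete. It meets a bounded fundamental
domain of $L$ in a finite set $F'$, and $\Lambda\subset L+F'$.
\end{proof}

\end{document}
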